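\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Asymptotic additivity for random quantum channels]{Asymptotic additivity and additivity rates\\ for random quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukuda and Nechita \cite{FN} bounded from below the minimum output $p$-R\'enyi entropy of tensor powers of a random quantum channel $L$ with fixed output dimension and large environment. We improve their theorem in two directions. For every fixed number of copies and every $p\geq1$, we show that the minimum output entropy is asymptotically \emph{additive}. For an unbounded number of copies, we obtain an estimate which doubles their additivity rates, up to the maximal value $1$. For $p\geq2$, this estimate determines the regularized minimum output entropy of $L\otimes\bar L$, with an error that vanishes as the output dimension grows. The proofs use a Schatten norm inequality for block matrices, a family of additive bounds, and strong convergence for copies of the same Gaussian matrices on several tensor factors.
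\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider random quantum channels
\[
L_n:\mathcal M_{d}(\C)\to\mathcal M_k(\C),\qquad L_n(X)=\Tr_{\C^n}(V_nXV_n^*),
\]
where $V_n:\C^d\to\C^k\otimes\C^n$ is a Haar random isometry, $k\geq2$ and $t\in(0,1)$ are fixed, and $d\sim tkn$ as $n\to\infty$. The next three subsections state our results on a fixed number of copies of $L_n$, on arbitrarily many copies, and on the classical capacity.

\subsection{Additivity for a fixed number of copies}
Let $H_p^{\min}(L)$ be the minimum, over the outputs $\rho$ of a channel $L$, of the R\'enyi entropy $H_p(\rho)=\frac1{1-p}\log\Tr\rho^p$. Hayden and Winter \cite{HW} for $p>1$, and Hastings \cite{Has} for $p=1$, showed that this quantity is not additive, by pairing a random channel with its complex conjugate. Montanaro \cite{Mon} proved that the violations for tensor powers of a random channel are limited. He also pointed out that it was unknown whether two copies of the \emph{same} Haar random channel violate additivity at all.

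For the model above, the main theorem of Fukuda and Nechita \cite[Theorems 1.1 and 8.1]{FN} gives, for $p\in[0,2]$ and $n\to\infty$,
\begin{equation}\label{eq:FN}
\tfrac1rH_p^{\min}(L_n^{\otimes r})\geq\alpha_pH_p^{\min}(L_n).
\end{equation}
When $t$ is constant and $k$ is large, their $\alpha_p$ is smaller than $1/4$, and $\alpha_1=o(1)$. Our first result is that, for each fixed $r$ and each $p\geq1$, the optimal constant is $1$. Put
\[
x_{k,t}=\Big(y,\frac{1-y}{k-1},\ldots,\frac{1-y}{k-1}\Big),\qquad h_{p,k,t}=H_p(x_{k,t}),
\]
where $\sqrt y=\sqrt{(1-t)/k}+\sqrt{t(1-1/k)}$ if $t\leq1-1/k$, and $y=1$ otherwise.

\begin{theorem}\label{thm:A}
Fix $k\geq2$, $t\in(0,1)$, $p\in[1,\infty]$ and $r\geq1$. Almost surely,
\[
\lim_{n\to\infty}H_p^{\min}(L_n^{\otimes r})=r\,h_{p,k,t}=r\lim_{n\to\infty}H_p^{\min}(L_n).
\]
More generally, for every fixed channel $K$, almost surely
\[
\lim_{n\to\infty}H_p^{\min}(L_n^{\otimes r}\otimes K)=r\,h_{p,k,t}+H_p^{\min}(K).
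\]
\end{theorem}

The case of one channel is due to Belinschi, Collins and Nechita \cite{BCN}. They used it to show that $L_n\otimes\bar L_n$ can violate additivity at $p=1$ by almost one bit. By Theorem \ref{thm:A}, this violation disappears when the conjugation is removed. For tensor products of free or independent channels of a related type, entropy bounds with non-sharp constants were obtained from Haagerup's inequality by Collins and Youn \cite{CY} and by Wang \cite{Wang}.

\subsection{Additivity rates}
The additivity rate of \cite{FN} takes the limits in the other order. It is
\[
\alpha_p(L)=\frac{H_p^{\reg}(L)}{H_p^{\min}(L)},\qquad H_p^{\reg}(L)=\inf_{r\geq1}\frac1rH_p^{\min}(L^{\otimes r}),
\]
with the convention $0/0=1$. Our estimate involves the probability vector
\[
\gamma_{k,t}=\Big(t+\frac{1-t}{k^2},\frac{1-t}{k^2},\ldots,\frac{1-t}{k^2}\Big)\in\mathbb R^{k^2},
\]
which is the limiting spectrum of the output of $L_n\otimes\bar L_n$ on a Bell state.

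\begin{theorem}\label{thm:B}
For each $p\in[2,\infty]$ there is a sequence $\varepsilon_k\to0$ such that, for all $k\geq2$ and all $t\in(0,1)$, almost surely
\[
H_p(\gamma_{k,t})-\varepsilon_k\leq\liminf_{n\to\infty}H_p^{\reg}(L_n\otimes\bar L_n)\leq\limsup_{n\to\infty}H_p^{\min}(L_n\otimes\bar L_n)\leq H_p(\gamma_{k,t}).
\]
In particular, $\liminf_nH_p^{\reg}(L_n)\geq\frac12H_p(\gamma_{k,t})-\varepsilon_k$.
\end{theorem}

Hastings \cite{Has} conjectured, for $p=1$, that channels of the form $L\otimes\bar L$ are additive. Products of Bell states were shown in \cite{CFN12,FN14} to be optimal within certain classes of inputs. Theorem \ref{thm:B} establishes the analogue of this conjecture for $p\geq2$ and for all inputs, up to the error $\varepsilon_k$.

\begin{corollary}\label{cor:rates}
Almost surely $\liminf_n\alpha_p(L_n)\geq\alpha-o(1)$ as $k\to\infty$, where $\alpha$ is as follows.
\begin{enumerate}[i)]
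\item If $t\in(0,1)$ is constant, then $\alpha=(p-1)/p$ for $1<p\leq2$, and $\alpha=1/2$ for $p\geq2$.
\item If $t\asymp k^{-\tau}$ with $\tau>0$, and $0\leq p\leq2$, then
\[
\alpha=\begin{cases}(p-1)/p&\text{if }\tau\leq1-1/p,\\ \tau&\text{if }1-1/p\leq\tau\leq1,\\ 1&\text{if }\tau\geq1.\end{cases}
\]
\item If $t\asymp k^{-\tau}$ with $\tau>0$, and $2\leq p\leq\infty$, then $\alpha=\max\big\{\frac12,\min\{1,\frac{\tau p}{2(p-1)}\}\big\}$.
\end{enumerate}
\end{corollary}

In case i), the value in \cite{FN} is $\frac{p-1}{2p}\big[1+\frac{\log4(1-t)}{\log t}\big]$, for $1<p\leq2$ and $t<1/2$. In case ii), the values in \cite{FN} are $(p-1)/(2p)$ and $\tau/2$, and the rate $1$ is reached only at $\tau=2$. All the statements above carry over to the complementary channels, which have the same minimum output entropies.

\subsection{Bounds on the capacity}
Let $\chi$ be the Holevo capacity and $\mathcal C_{cl}(L)=\lim_r\chi(L^{\otimes r})/r$ the classical capacity.

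\begin{theorem}\label{thm:C}
Almost surely, $\chi(L_n^{\otimes r})/r\to\log k-h_{1,k,t}$ for every $r$, and
\[
\limsup_{n\to\infty}\mathcal C_{cl}(L_n)\leq\tfrac12\log(1+t^2k^2)+\varepsilon_k,
\]
where $\varepsilon_k\to0$ does not depend on $t$.
\end{theorem}

For $t\asymp k^{-\tau}$, the capacity is therefore bounded when $\tau=1$ and tends to zero when $\tau>1$. The bound in \cite{FN} is $(1-\tau/2)\log k+O(1)$ for $\tau\leq2$.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation. The next two sections are deterministic. Section \ref{sec:schatten} contains the matrix inequality behind Theorem \ref{thm:A}, and Section \ref{sec:chains} the additive bounds behind Theorem \ref{thm:B}. Random matrices enter in Section \ref{sec:strong}. The three theorems are proved in Sections \ref{sec:fixed}, \ref{sec:rates} and \ref{sec:cap}.

\section{Preliminaries}\label{sec:prelim}

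We write $\|\cdot\|_p$ for Schatten norms, $\|\cdot\|$ for the operator norm, $\tr$ for the normalized trace, $e_{xy}$ for matrix units and $F$ for the flip operator. For a projection $Q$, we put $Q^\perp=1-Q$.

\subsection{Quantum channels}
A channel is given by an isometry $V:\mathcal H\to\C^k\otimes\mathcal K$, and its dual is $L^*(f)=V^*(f\otimes1)V$. The spaces $\mathcal H,\mathcal K$ may be infinite dimensional, but outputs are always finite dimensional. We let $\nu_p(L)$ be the supremum of $\|\rho\|_p$ over all outputs $\rho$, so that $H_p^{\min}=\frac p{1-p}\log\nu_p$ for $p>1$. A vector $\psi\in\C^k\otimes\mathcal K$ is also viewed as a matrix with $k$ rows. Its reduced state is $\psi\psi^*$, and $\|\psi\psi^*\|_p=\|\psi\|_{2p}^2$.

\begin{proposition}\label{prop:known}
The following known statements hold almost surely.
\begin{enumerate}[i)]
\item $\limsup_nH_p^{\min}(L_n)\leq h_{p,k,t}$ for $p\in[0,\infty]$; see \cite{CN2} and \cite[Theorem 7.1]{FN}.
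\item The spectrum of the output of $L_n\otimes\bar L_n$ on the Bell state converges to $\gamma_{k,t}$ \cite[Theorem 6.5]{CN1}.
\item $\chi(L_n)\to\log k-h_{1,k,t}$; see \cite{CFN15} and \cite[Section 9]{FN}.
\end{enumerate}
\end{proposition}

\subsection{Tensor diagrams}
The following standard fact will be used three times.

\begin{lemma}\label{lem:diagram}
Contract several tensors along pairs of indices, in such a way that the two indices of each pair belong to different tensors. The Euclidean norm of the result is at most the product of the Euclidean norms of the tensors.
\end{lemma}
\begin{proof}
Add the tensors one at a time, each time contracting all indices shared with the previous ones. Each step is a matrix product, and $\|AB\|_2\leq\|A\|_2\|B\|_2$.
\end{proof}

\section{A Schatten norm inequality and almost depolarizing channels}\label{sec:schatten}

This section bounds $\nu_p(L\otimes K)$, for arbitrary $K$, when the range of the isometry of $L$ is close to a maximally entangled subspace.

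\subsection{The inequality}
As in the work of Ball, Carlen and Lieb on uniform convexity \cite{BCL}, the proof estimates a second derivative. What we need is an estimate that does not grow with $k$.

\begin{proposition}\label{prop:schatten}
Let $2<q<\infty$, $a>0$ and $b\geq0$. Let $\xi$ and $Z_{xy}$, $1\leq x,y\leq k$, be rectangular matrices of the same size such that
\[
\|\xi\|_q\leq a,\qquad\sum_{x,y}\|Z_{xy}\|_q^2\leq b^2,\qquad\Big\|\sum_xZ_{xx}\Big\|_q\leq b.
\]
Then the block matrix $Z=\sum e_{xy}\otimes Z_{xy}$ satisfies
\[
\|I_k\otimes\xi+Z\|_q^q\leq(k-1)a^q+(a+b)^q.
\]
\end{proposition}
\begin{proof}
We may assume $b>0$. Put $p=q/2$, $X=I_k\otimes\xi$, $\psi_s=X+sZ$ and $\phi(s)=\|\psi_s\|_q^q$. We have $\phi(0)\leq ka^q$. Also, $\phi'(0)$ is the derivative at $0$ of $\|\xi+s\sum_xZ_{xx}\|_q^q$, so $\phi'(0)\leq qa^{q-1}b$. It is therefore enough to prove
\begin{equation}\label{eq:hess}
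\phi''(s)\leq q(q-1)(a+sb)^{q-2}b^2,\qquad0<s\leq1,
\end{equation}
and to integrate twice.

Let $Z_x=(e_{xx}\otimes1)Z$ be the $x$-th block row and $b_x^2=\sum_y\|Z_{xy}\|_q^2$. Then $Z_xZ_x^*=e_{xx}\otimes\sum_yZ_{xy}Z_{xy}^*$ has $p$-norm at most $b_x^2$. In particular, for every block matrix,
\begin{equation}\label{eq:block}
\|Z\|_q^2=\Big\|\sum_xZ_x^*Z_x\Big\|_p\leq\sum_{x,y}\|Z_{xy}\|_q^2.
\end{equation}
Write $\tilde Z=\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$, and similarly $\tilde\psi_s$. In an eigenbasis of $\tilde\psi_s$, with eigenvalues $\lambda_i$, the Daleckii--Krein formula \cite[Section V.3]{Bha} gives
\begin{equation}\label{eq:DK}
\phi''(s)=\frac{q(q-1)}2\sum_{i,j}|\tilde Z_{ij}|^2\int_0^1|u\lambda_i+(1-u)\lambda_j|^{q-2}\,du.
\end{equation}

\emph{The case $1<p\leq2$.} For $A,B\geq0$, let $T_{A,B}$ be the positive operator $z\mapsto(Az+zB)/2$ on Hilbert--Schmidt space, and put
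\[
\mathcal E(z;A,B)=\langle z,T_{A,B}^{\,p-1}z\rangle.
\]
By Jensen's inequality, the integral in \eqref{eq:DK} is at most $((\lambda_i^2+\lambda_j^2)/2)^{p-1}$. Since $\tilde\psi_s^2=\psi_s\psi_s^*\oplus\psi_s^*\psi_s$, we obtain
\begin{equation}\label{eq:hessE}
\phi''(s)\leq q(q-1)\,\mathcal E(Z;\psi_s\psi_s^*,\psi_s^*\psi_s).
\end{equation}

The function $u\mapsto u^{p-1}$ is operator monotone, so $\mathcal E$ is increasing in $A$ and $B$. It is also operator concave, which yields
\begin{equation}\label{eq:holder}
\mathcal E(z;A,B)\leq\Big(\frac{\|A\|_p+\|B\|_p}2\Big)^{p-1}\|z\|_q^2.
\end{equation}
Indeed, choose bases in which $z=\sum_jz_je_{jj}$ with $z_j\geq0$. The compression of $T_{A,B}$ to the span of the $e_{jj}$ is diagonal, with entries $(A_{jj}+B_{jj})/2$. The operator Jensen inequality gives $\mathcal E(z;A,B)\leq\sum_jz_j^2((A_{jj}+B_{jj})/2)^{p-1}$, and \eqref{eq:holder} follows from H\"older's inequality.

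We now dominate $\psi_s\psi_s^*$ by a block diagonal matrix. Two applications of the operator Cauchy--Schwarz inequality give
\[
\psi_s\psi_s^*\leq(a+sb)\Big(\frac1aXX^*+\frac sbZZ^*\Big),\qquad ZZ^*\leq\sum_{x:\,b_x>0}\frac{b^2}{b_x^2}Z_xZ_x^*.
\]
Hence $\psi_s\psi_s^*\leq\bigoplus_xA_x$ with $A_x\geq0$ and $\|A_x\|_p\leq(a+sb)^2$. Using columns in the same way, $\psi_s^*\psi_s\leq\bigoplus_yB_y$ with $\|B_y\|_p\leq(a+sb)^2$. By monotonicity and \eqref{eq:holder},
\[
\mathcal E(Z;\psi_s\psi_s^*,\psi_s^*\psi_s)\leq\sum_{x,y}\mathcal E(Z_{xy};A_x,B_y)\leq(a+sb)^{q-2}b^2.
\]
Together with \eqref{eq:hessE}, this proves \eqref{eq:hess}.

\emph{The case $p>2$.} By convexity, the integral in \eqref{eq:DK} is at most $(|\lambda_i|^{q-2}+|\lambda_j|^{q-2})/2$. Since $X$ is block diagonal, H\"older's inequality gives
\[
\frac{\phi''(0)}{q(q-1)}\leq\frac12\sum_{x,y}\Big(\Tr Z_{xy}^*(\xi\xi^*)^{p-1}Z_{xy}+\Tr Z_{xy}(\xi^*\xi)^{p-1}Z_{xy}^*\Big)\leq a^{q-2}b^2.
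\]
Hein\"avaara \cite{Hei} proved that the real span of any two matrices, equipped with the Schatten $q$-norm, is linearly isometric to a subspace of a real space $L^q(\mu)$. Let $f,g$ be the images of $X,Z$. Then $\phi''(s)=q(q-1)\int|f+sg|^{q-2}g^2\,d\mu$. Minkowski's inequality in $L^{q-2}(g^2d\mu)$ and \eqref{eq:block} give
\[
\Big(\frac{\phi''(s)}{q(q-1)}\Big)^{\frac1{q-2}}\leq\Big(\frac{\phi''(0)}{q(q-1)}\Big)^{\frac1{q-2}}+s\|Z\|_q^{\frac q{q-2}}\leq(a+sb)\,b^{\frac2{q-2}},
\]
which is \eqref{eq:hess}.
\end{proof}

\subsection{Almost depolarizing channels}
\begin{definition}\label{def:dep}
A channel with isometry $V:\mathcal H\to\C^k\otimes\mathcal K$ is \emph{$t$-depolarizing} if there are isometries $\ell_1,\ldots,\ell_k:\mathcal H\to\mathcal K$ with orthogonal ranges such that the projection
\begin{equation}\label{eq:Q}
Q=\frac1k\sum_{x,y}e_{xy}\otimes\ell_x\ell_y^*
\end{equation}
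satisfies $\|Q^\perp V\|^2\leq t$.
\end{definition}

For $t=0$, this describes the completely depolarizing channel.

\begin{theorem}\label{thm:dep}
If $L$ is $t$-depolarizing, then for every channel $K$ and every $p\in[1,\infty]$,
\[
H_p^{\min}(L\otimes K)\geq h_{p,k,t}+H_p^{\min}(K).
\]
\end{theorem}
\begin{proof}
By continuity we may take $1<p<\infty$; put $q=2p$. Let $\mathcal K'$ be the orthogonal complement of the ranges of the $\ell_x$, and let $\mathcal H'=\mathcal H\oplus\mathcal K'$. Embed $\mathcal K$ in $\C^k\otimes\mathcal H'$ by sending $\ell_xh$ to $e_x\otimes h$, and $h'\in\mathcal K'$ to $e_1\otimes h'$. Let $V_K$ be the isometry of $K$. A unit vector in the range of $V\otimes V_K$ becomes a block matrix
\[
\psi=\sum_{x,y}e_{xy}\otimes\psi_{xy},\qquad\psi_{xy}\in\mathcal S:=\operatorname{ran}(V_K)\otimes\mathcal H'.
\]
The rows of an element $z\in\mathcal S$ are indexed by the output space of $K$, and $zz^*$ is $\|z\|_2^2$ times an output of $K$. Thus
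\begin{equation}\label{eq:S}
\|z\|_q^2\leq\nu_p(K)\|z\|_2^2\qquad(z\in\mathcal S).
\end{equation}
The $\psi_{xy}$ have finitely many rows in total, so we may regard them as finite matrices. We have to show that $\|\psi\|_q^2\leq\nu_p(K)\|x_{k,t}\|_p$. If $t\geq1-1/k$, this follows from \eqref{eq:block} and \eqref{eq:S}.

Suppose that $t<1-1/k$, and let $w=\sum_x\psi_{xx}$. Since $k\geq\|w\|_2^2\geq k\|Q\psi\|_2^2\geq k(1-t)$, we can write $\|w\|_2^2=k(1-t_0)$ with $0\leq t_0\leq t$. Define
\[
b=\sqrt{\frac{kt_0}{k-1}},\qquad a=\frac{\|w\|_2-b}k>0,\qquad\xi=\frac{a\,w}{\|w\|_2},\qquad Z=\psi-I_k\otimes\xi.
\]
A direct computation gives
\[
(k-1)a^2+(a+b)^2=1,\qquad a+b=\sqrt{(1-t_0)/k}+\sqrt{t_0(1-1/k)},
\]
so that $((a+b)^2,a^2,\ldots,a^2)=x_{k,t_0}$. Moreover,
\[
\|\xi\|_2=a,\qquad\Big\|\sum_xZ_{xx}\Big\|_2=\|w\|_2-ka=b,\qquad\|Z\|_2^2=1-2a\|w\|_2+ka^2=b^2.
\]
By \eqref{eq:S}, Proposition \ref{prop:schatten} applies with $a,b$ multiplied by $\nu_p(K)^{1/2}$. It gives $\|\psi\|_q^2\leq\nu_p(K)\|x_{k,t_0}\|_p$. Finally, $y$ is increasing in $t$, so $x_{k,t}$ majorizes $x_{k,t_0}$.
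\end{proof}

\section{Additive bounds via chains of operators}\label{sec:chains}

We now turn to bounds that hold for all tensor powers at once. In this section, $L$ is a finite dimensional channel with isometry $V$ and output space $\C^k$. The state $\rho$ is an output of a tensor product of $r$ channels, each equal to $L$ or to $\bar L$. We call the $r$ factors \emph{sites}.

Let $(\sigma_a)$ be a Hilbert--Schmidt orthonormal basis of the traceless Hermitian $k\times k$ matrices, so that $\sum_a\sigma_a\otimes\sigma_a=F-1/k$ and $\sum_a\sigma_a^2=k-1/k$. Expanding in this basis gives
\[
\rho=\sum_{S\subseteq[r]}z_S\otimes(I/k)^{\otimes S^c},
\]
where $z_S$ is Hermitian and has zero partial trace over each site of $S$. The component $z_S$ depends only on the marginal of $\rho$ on $S$, which is an output of a smaller product. Hence a bound on $z_{[r]}$ for all products is also a bound on every $z_S$.

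\subsection{Two chains}
For $Y$ acting on $\mathcal H_0\otimes\mathcal H_1$, let $Y_j$ be its copy acting on the factors $0$ and $j$ of $\mathcal H_0\otimes\mathcal H_1^{\otimes M}$, and put
\[
\beta_M(Y)=\|Y_1Y_2\cdots Y_M\|^{1/M}.
\]

\begin{proposition}\label{prop:star}
Let $B_a=L^*(\sigma_a)$. For all $M\geq1$ and $c\geq0$,
\begin{align}
\sum_Sc^{\,r-|S|}\|z_S\|_2^2&\leq\beta_M\Big(c+\sum_aB_a\otimes B_a\Big)^r,\label{eq:star2}\\
\|\rho\|&\leq\beta_M\Big(\frac1k+\sum_aB_a\otimes\sigma_a\Big)^r.\label{eq:starinf}
\end{align}
\end{proposition}
\begin{proof}
Let $Y$ be Hermitian and let $\psi,u$ be unit vectors. Compressing $Y_1\cdots Y_M$ by $u^{\otimes M}$ gives the $M$-th power of the compression of $Y$ by $u$. Therefore $|\langle\psi\otimes u,Y\psi\otimes u\rangle|\leq\beta_M(Y)$. Moreover, $\beta_M$ is multiplicative under tensor products and invariant under complex conjugation.

By convexity we may take a pure input $\psi$. Each left-hand side is then the expectation, in a product vector, of a tensor product of $r$ copies of the displayed operator or of its conjugate. The vector is $\psi\otimes\psi$ in \eqref{eq:star2}. In \eqref{eq:starinf} it is $\psi\otimes u$, with $u$ a top eigenvector of $\rho$.
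\end{proof}

For $M=1$, the bound \eqref{eq:starinf} is the norm of the partially transposed Choi matrix studied in \cite{FN}. For $M=1$ and $c=1/k$, \eqref{eq:star2} is the two-copy bound on the output purity; see \cite{GLR}.

The second chain is built from the projection $P=VV^*$ on $\C^k\otimes\mathcal K$ and from its partial transpose $P^\Gamma$ on $\C^k$, which is the matrix used by Montanaro \cite{Mon}. Let $M$ be even. On $(\C^k)^{\otimes M}\otimes\mathcal K$, define
\begin{equation}\label{eq:alt}
\mathcal Y=P_1P_2^\Gamma P_3P_4^\Gamma\cdots P_{M-1}P_M^\Gamma,
\end{equation}
where the index $j$ means that the operator acts on the $j$-th copy of $\C^k$ and on $\mathcal K$. If $i,j$ have opposite parity, let $\Phi_{ij}=\frac1k\sum e_{xy}\otimes e_{xy}$ be the Bell projection on the copies $i,j$. Otherwise put $\Phi_{ij}=0$. Let $\Theta$ be the spectral projection of $E=\sum_{i<j}\Phi_{ij}$ for the interval $[0,k^{-1/2}]$. It is a real matrix, and
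\begin{equation}\label{eq:Theta}
\|\Phi_{ij}\Theta\|\leq k^{-1/4},\qquad\Theta^\perp\leq\sqrt k\,E.
\end{equation}

\begin{proposition}\label{prop:alt}
We have $\|z_{[r]}\|_2^M\leq\big(\|\Theta\mathcal Y\Theta\|+2Mk^{-1/4}\|\mathcal Y\|\big)^r$.
\end{proposition}
\begin{proof}
Assume $z_{[r]}\neq0$ and let $f=z_{[r]}/\|z_{[r]}\|_2$. Let $\mathbf P=\sum e_{xy}\otimes\mathbf P_{xy}$ be the range projection of the product channel. Then $\|z_{[r]}\|_2=\Tr\rho f\leq\lambda:=\|\mathbf Pf\mathbf P\|$. Take a unit eigenvector $\xi=\sum e_x\otimes\xi_x$ of $\mathbf Pf\mathbf P$ with eigenvalue $\pm\lambda$. We have
\[
\lambda^M=\langle\xi,(\mathbf Pf)^M\xi\rangle=\sum\langle\xi_{x_1},\mathbf P_{x_1y_1}\cdots\mathbf P_{x_My_M}\xi_{x_{M+1}}\rangle\,f_{y_1x_2}f_{y_2x_3}\cdots f_{y_Mx_{M+1}}.
\]
This sum equals $\langle u',\mathbf Yu\rangle$. Here $\mathbf Y$ is the tensor product over the sites of $\mathcal Y$ or $\bar{\mathcal Y}$, extended by the identity on an $(M+1)$-st copy of the output space. The unit vectors $u,u'$ have components
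\begin{align*}
u(y_1,x_2,y_3,\ldots,x_M,x_{M+1})&=f_{y_1x_2}f_{y_3x_4}\cdots f_{y_{M-1}x_M}\,\xi_{x_{M+1}},\\
u'(x_1,y_2,x_3,\ldots,y_M,x_{M+1})&=\bar f_{y_2x_3}\bar f_{y_4x_5}\cdots\bar f_{y_Mx_{M+1}}\,\xi_{x_1}.
\end{align*}

Choose a set $S$ of sites, and apply to $u$ one Bell projection $\Phi_{ij}$ at each site of $S$. The norm of the result is $k^{-|S|/2}$ times the norm of a contraction of copies of $f$ and $\xi$. If some contracted pair of indices belongs to a single copy of $f$, the contraction vanishes, because the partial traces of $f$ vanish. Otherwise its norm is at most $1$, by Lemma \ref{lem:diagram}. From \eqref{eq:Theta} we get
\[
\|(\Theta^\perp)^{\otimes S}u\|\leq(Mk^{-1/4})^{|S|},
\]
and the same holds for $u'$. To conclude, write $\mathcal Y=\Theta\mathcal Y\Theta+\Theta\mathcal Y\Theta^\perp+\Theta^\perp\mathcal Y$ at each site and expand $\langle u',\mathbf Yu\rangle$.
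\end{proof}

\subsection{The norm of a chain}
For random channels, both chains will approximately satisfy the relations of the next lemma.

\begin{lemma}\label{lem:chain}
Let $Y_j=c+A_j+A_j^*+D_j$ for $1\leq j\leq M$, where $c\geq0$, $c^2+\|A_j\|^2\leq1$, $D_j=D_j^*$ and $\|D_j\|\leq C$. Let $\Theta$ and $\Phi_{ij}=\Phi_{ji}$ be projections with $\Phi_{ij}\Theta=0$. Assume that $\Phi_{ij}$ commutes with $A_l$, $D_l$ and $\Phi_{ll'}$ whenever $l,l'\notin\{i,j\}$, and that for $i\neq j$
\begin{equation}\label{eq:rel}
A_i^*A_j\in\C\,\Phi_{ij},\qquad D_iA_j=D_iA_j\Phi_{ij},\qquad D_iD_j=0.
\end{equation}
Then $\|\Theta Y_1\cdots Y_M\Theta\|\leq(1+C)(M+1)^2$.

If a sequence of such systems satisfies the hypotheses up to errors tending to zero in norm, with $M$ and $C$ fixed, then the same bound holds for the upper limit of the norms.
\end{lemma}
\begin{proof}
Expand the product into words in the letters $A_j,A_j^*,D_j$. Suppose a word contains two adjacent letters $A_i^*A_j$, $D_iA_j$, $A_i^*D_j$ or $D_iD_j$. By \eqref{eq:rel}, either it is zero, or it contains a factor $\Phi_{ij}$ that can be moved to one end, where $\Theta$ annihilates it. Grouping the other words by their last letter of type $A$ or $D$, we are left with
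\begin{equation}\label{eq:normal}
\prod_i(c+A_i^*)+\sum_{j=1}^M\ \prod_{i<j}(c+A_i)\cdot(A_j+D_j)\cdot\prod_{i>j}(c+A_i^*).
\end{equation}

For $I\subseteq[M]$, let $E_I$ project onto the common kernel of the $\Phi_{ii'}$ with $i,i'\in I$. We claim that, in any order of the factors,
\begin{equation}\label{eq:creation}
\Big\|\prod_{i\in I}(c+A_i)\,E_I\Big\|\leq\sqrt{M+1}.
\end{equation}
By relabelling, we may take the increasing order. For a unit vector $\xi=E_I\xi$ and $J\subseteq I$, let $\xi_u(J)=\sum A_{i_1}\cdots A_{i_u}\xi$, the sum being over $i_1<\cdots<i_u$ in $J$. Then
\[
\xi_u(J)=\sum_{i\in J}A_i\,\xi_{u-1}(J_{>i}).
\]
The summands are orthogonal, by \eqref{eq:rel} and because $\Phi_{ii'}\xi_{u-1}(J_{>i'})=0$ for $i<i'$. By induction, $\|\xi_u(I)\|^2\leq\binom{|I|}u(1-c^2)^u$. Now \eqref{eq:creation} follows by applying the Cauchy--Schwarz inequality to $\sum_uc^{|I|-u}\xi_u(I)$.

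Between the two copies of $\Theta$, the commutation relations allow us to insert $E_{\{i<j\}}$ and $E_{\{i>j\}}$ to the left and to the right of $A_j+D_j$ in \eqref{eq:normal}. Likewise, we may insert $E_{[M]}$ to the left of the first product. By \eqref{eq:creation} and its adjoint, the norm is at most $\sqrt{M+1}+M(1+C)(M+1)$, which proves the first statement.

For the second one, pass to a subsequence along which the scalars involved converge. Then apply the first statement in a faithful representation of the $C^*$-algebra of bounded sequences of operators modulo null sequences.
\end{proof}

\subsection{From \texorpdfstring{$p=2$ to $p>2$}{p=2 to p>2}}
The inequality $\|\rho\|_p\leq\|\rho\|_2$ is too weak when $t$ is small. We replace it by the following one.

\begin{lemma}\label{lem:p}
Let $2\leq p<\infty$, let $m\geq p$ be an even integer, and put $\kappa=1+2^mk^{-1/m}$. Then
\[
\|\rho\|_p^p\leq\kappa^r\sum_Sk^{(1-p)(r-|S|)}\|z_S\|_2^p.
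\]
\end{lemma}
\begin{proof}
Let $f_S=z_S/\|z_S\|_2$, with $f_S=0$ if $z_S=0$. Give the subsets of $[r]$ the measure $\mu(S)=k^{r-|S|}$, and let $Tc=\sum_Sc(S)f_S\otimes I^{\otimes S^c}$. By orthogonality, $T$ is a contraction from $L^2(\mu)$ to the Schatten $2$-class.

Consider $\Tr\prod_{i=1}^m(f_{S_i}\otimes I)$. It vanishes if some site lies in exactly one $S_i$. Otherwise, by Lemma \ref{lem:diagram}, its modulus is at most $k^u$, where $u$ is the number of sites lying in no $S_i$. Thus $\|Tc\|_m^m$ is bounded by the value at $(|c|,\ldots,|c|)$ of the $r$-th tensor power of the form
\[
(c_1,\ldots,c_m)\mapsto k\prod_ic_i(0)+\sum_{x\in\{0,1\}^m\setminus\{0\}}\ \prod_ic_i(x_i).
\]
Suppose that $c_i\geq0$ and $kc_i(0)^m+c_i(1)^m\leq1$. By H\"older's inequality, the first term and the term $x=(1,\ldots,1)$ add up to at most $1$. Every other term is at most $k^{-1/m}$. So the form has norm at most $\kappa$. Its coefficients are non-negative, so we may apply this bound one site at a time, which gives $\|Tc\|_m^m\leq\kappa^r\|c\|_{L^m(\mu)}^m$.

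By the Riesz--Thorin theorem, $\|Tc\|_p^p\leq\kappa^r\|c\|_{L^p(\mu)}^p$. Now take $c(S)=k^{|S|-r}\|z_S\|_2$.
\end{proof}

\section{Strong convergence for tensor powers}\label{sec:strong}

The operators above contain copies of the same random isometry on several tensor factors. In this section we bound their norms by those of a free model.

\subsection{Gaussian matrices}
Let $G_1,\ldots,G_m$ be independent $N\times N$ GUE matrices, normalized by
\begin{equation}\label{eq:cov}
\mathbb E\,(G_a)_{xy}(G_b)_{x'y'}=N^{-1}\delta_{ab}\delta_{xy'}\delta_{yx'}.
\end{equation}
Let $\mathcal F$ be the full Fock space over $\C^m$, with vacuum $\Omega$ and creation operators $\ell(\cdot)$. Let $s_a=\ell(e_a)+\ell(e_a)^*$ be the free semicircular family \cite{NS}. A superscript $(j)$ means that an operator acts on the $j$-th factor of $(\C^N)^{\otimes r}$ or of $\mathcal F^{\otimes r}$. An event holds \emph{with overwhelming probability} if its complement has probability $O(N^{-A})$ for every $A$.

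\begin{theorem}\label{thm:strong}
Fix $r$, $\varepsilon>0$, and a non-commutative polynomial $R$ with matrix coefficients. With overwhelming probability,
\[
\big\|R\big((G_a^{(j)})_{a,j}\big)\big\|\leq\big\|R\big((s_a^{(j)})_{a,j}\big)\big\|+\varepsilon.
\]
\end{theorem}

For $r=1$, this is the strong convergence theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}. With independent matrices on the different factors, such results are proved in \cite{BCa,BoC,CGH}. Step 2 below compares moments, pairing by pairing, with those of a single matrix. This idea comes from Buchholz \cite{Buc} and Pisier \cite{Pis}; we apply it to Wick products. Step 3 is the usual way of recovering norms from an inequality of Haagerup type.

\begin{proof}
Call a random matrix $E_N$ \emph{negligible} if $(\mathbb E\|E_N\|^q)^{1/q}\to0$ whenever $1\leq q=O(\log^2N)$. For a word $w$, write $G_w$ and $s_w$ for the corresponding products. It is standard, by Gaussian concentration and hypercontractivity, that $(\|G_a\|-2)_+$ and $\tr G_w-\langle\Omega,s_w\Omega\rangle$ are negligible.

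Let $U_w$ be the polynomial such that $U_w(s)\Omega=e_w$, the basis vector of $\mathcal F$ indexed by $w$. These polynomials form a basis. For $m=1$ they are Chebyshev polynomials, and the one of degree $u$ is bounded by $u+1$ on $[-2,2]$.

\emph{Step 1.} For $\mathbf w=(w_1,\ldots,w_r)$, let $W_{\mathbf w}$ be the entrywise Gaussian Wick product \cite{Jan} of $G_{w_1}\otimes\cdots\otimes G_{w_r}$. We claim that
\begin{equation}\label{eq:wick}
W_{\mathbf w}-U_{w_1}(G)\otimes\cdots\otimes U_{w_r}(G)\quad\text{is negligible.}
\end{equation}
By definition, $W_{\mathbf w}$ is a signed sum over partial pairings of the letters, in which paired letters are replaced by their covariance \eqref{eq:cov}. The pairs can be contracted successively, in any order, by the rules
\begin{gather*}
G_aAG_a\mapsto\tr(A)\,I,\qquad\tr(G_aA)\,G_a\mapsto N^{-2}A,\\
AG_aB\otimes CG_aD\mapsto N^{-1}(AD\otimes CB)F.
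\end{gather*}
Each term is therefore a non-positive power of $N$, times normalized traces of words, times a tensor product of words, times a permutation of the factors. If a pair joins two different factors, we contract it first and see that the term is negligible.

The other terms add up to $W_{w_1}\otimes\cdots\otimes W_{w_r}$. Replacing the traces by their limits, we find that $W_w=U_w'(G)$ up to a negligible error, where $U_w'$ is the monomial $w$ plus terms of lower degree. Wick products are orthogonal to polynomials of lower degree, so $\mathbb E\tr(G_{w'}^*W_w)=0$ if $|w'|<|w|$. In the limit, $U_w'(s)\Omega$ is orthogonal to all such vectors $s_{w'}\Omega$. Hence $U_w'=U_w$, which proves \eqref{eq:wick}.

\emph{Step 2.} Fix lengths $u_1,\ldots,u_r$, and let $W_c=\sum c_{\mathbf w}W_{\mathbf w}$, the sum being over the $\mathbf w$ with these lengths. Let $W_\circ$ be the Wick product of $G_1^{u_1}\otimes\cdots\otimes G_1^{u_r}$. By the diagram formula for moments of Wick products,
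\[
\mathbb E\Tr(W_cW_c^*)^l=\sum_\pi\omega_N(\pi)\,c(\pi).
\]
Here $\pi$ runs over the pairings of all the letter positions that have no pair inside a single copy of $W_c$ or $W_c^*$. The number $\omega_N(\pi)\geq0$ is the sum over the matrix indices, and it does not depend on $c$. The number $c(\pi)$ is the contraction of $2l$ copies of $c$ and $\bar c$ along $\pi$. Lemma \ref{lem:diagram} gives $|c(\pi)|\leq\|c\|_2^{2l}$, whereas $c(\pi)=1$ for $W_\circ$. Therefore
\[
\mathbb E\|W_c\|^{2l}\leq\|c\|_2^{2l}\,\mathbb E\Tr(W_\circ W_\circ^*)^l\leq\|c\|_2^{2l}N^r\,\mathbb E\|W_\circ\|^{2l}.
\]
Take $l=\lceil\log^2N\rceil$. By \eqref{eq:wick} and the bound on Chebyshev polynomials, $(\mathbb E\|W_\circ\|^{2l})^{1/2l}\leq\prod_j(u_j+1)+o(1)$. Using \eqref{eq:wick} again, and Markov's inequality, we get for every $\delta>0$, with overwhelming probability,
\begin{equation}\label{eq:haag}
\Big\|\sum_{\mathbf w}c_{\mathbf w}U_{w_1}(G)\otimes\cdots\otimes U_{w_r}(G)\Big\|\leq\prod_j(u_j+1)\,\|c\|_2+\delta.
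\end{equation}

\emph{Step 3.} Let $R$ have degree $u$ and $D\times D$ coefficients. Expand each entry of $(R^*R)^h$ in the basis $U_{w_1}\otimes\cdots\otimes U_{w_r}$. Applying the entry to $\Omega^{\otimes r}$ shows that its coefficients have Euclidean norm at most $\|R(s)\|^{2h}$. Summing \eqref{eq:haag} over entries and lengths, we get for every $\delta>0$, with overwhelming probability,
\[
\|R(G)\|^{2h}\leq D^2(2hu+1)^{2r}\|R(s)\|^{2h}+\delta.
\]
It remains to choose $h$ large and $\delta$ small.
\end{proof}

\begin{remark}
The theorem fails if one factor carries $\bar G_a$ in place of $G_a$. The contraction between the two factors is then the Bell projection, which has norm $1$, in place of $F/N$. This is the only point in the proof of Theorem \ref{thm:A} where $L_n\otimes L_n$ and $L_n\otimes\bar L_n$ behave differently.
\end{remark}

\subsection{The limit channel}\label{sec:limit}
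Let $t=d_0/(kn_0)\in(0,1)$ be rational. Let $G$ be a $kn_0\times d_0$ block matrix whose blocks are $(2kn_0)^{-1/2}(G'+iG'')$, where all the $G',G''$ are independent $N\times N$ GUE matrices. The entries of $G$ are i.i.d.\ complex Gaussians. Hence $\hat V_N=G(G^*G)^{-1/2}$ is a Haar isometry from $\C^{d_0N}$ to $\C^k\otimes\C^{n_0N}$. We denote its channel by $\hat L_N$.

In the free model, $(G'+iG'')/\sqrt2$ becomes $\ell(e)+\ell(\tilde e)^*$, where the vectors $e,\tilde e$ attached to all the blocks form an orthonormal family. Put $\mathcal H=\C^{d_0}\otimes\mathcal F$ and $\mathcal K=\C^{n_0}\otimes\mathcal F$. Then $G$ becomes the operator $g:\mathcal H\to\C^k\otimes\mathcal K$ given by
\[
g=\Lambda+\sqrt t\,\Pi,\qquad\Lambda=(kn_0)^{-1/2}[\ell(e)],\qquad\Pi=d_0^{-1/2}[\ell(\tilde e)^*].
\]
The relations of the creation operators give $\Pi\Pi^*=1$. They also give $\Lambda=k^{-1/2}\sum_xe_x\otimes\ell_x$, where the $\ell_x:\mathcal H\to\mathcal K$ are isometries with orthogonal ranges. Thus $Q=\Lambda\Lambda^*$ has the form \eqref{eq:Q}, and $g^*g\geq(1-\sqrt t)^2$. We put
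\[
v=g(g^*g)^{-1/2},\qquad P_\infty=vv^*,
\]
and we denote the channel of $v$ by $L_\infty$.

\begin{corollary}\label{cor:transfer}
Consider a fixed polynomial, with matrix coefficients, in the blocks of $\hat V_N$ and their adjoints, placed on finitely many tensor factors. For every $\varepsilon>0$, with overwhelming probability, its norm exceeds that of the same polynomial in the blocks of $v$ by at most $\varepsilon$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:strong} to $G^*G$ and to $4-G^*G$. With overwhelming probability, the spectrum of $G^*G$ lies in $[(1-\sqrt t)^2/2,5]$. Approximate $x^{-1/2}$ uniformly by polynomials on this interval, and apply the theorem again.
\end{proof}

\begin{lemma}\label{lem:angle}
We have $Q^\perp P_\infty Q^\perp=tQ^\perp$. In particular, $L_\infty$ is $t$-depolarizing.
\end{lemma}
\begin{proof}
The isometry $T=\Lambda\Pi^*$ satisfies
\[
Q^\perp T=0,\qquad g\Pi^*=T+\sqrt t,\qquad g^*T=\Pi^*(1+\sqrt t\,T).
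\]
Let $\zeta=Q^\perp\zeta$ and $\eta=(1+\sqrt t\,T)^{-1}\zeta$, so that $\eta=\zeta-\sqrt t\,T\eta$. Then $g^*\eta=\sqrt t\,\Pi^*\zeta-\sqrt t\,\Pi^*\zeta=0$. Also, $\zeta-(1-t)\eta=\sqrt t\,g\Pi^*\eta$ lies in the range of $g$. Hence $P_\infty\zeta=\zeta-(1-t)\eta$, and $Q^\perp\eta=\zeta$ gives the identity.
\end{proof}

The next lemma reduces lower bounds for $L_n$ to lower bounds for $\hat L_N$.

\begin{lemma}\label{lem:reduce}
Let $t\in(0,1)$ be arbitrary, and let $\hat V_N$ have a rational parameter $t'\in(t,1)$. For large $n$ and $N=\lceil n/n_0\rceil$, one can couple $V_n$ and $\hat V_N$ so that $\operatorname{ran}V_n\subseteq\operatorname{ran}\hat V_N$.
\end{lemma}
\begin{proof}
The intersection of $\operatorname{ran}\hat V_N$ with $\C^k\otimes\C^n$ has dimension at least $d_0N-kn_0$, which exceeds $d$ for large $n$. Its law is invariant under $\mathcal U(kn)$. A uniformly chosen $d$-dimensional subspace of it is therefore Haar distributed.
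\end{proof}

Under this coupling, every output of a tensor product of copies of $L_n$, $\bar L_n$ and other channels is an output of the corresponding product for $\hat L_N$. By the Borel--Cantelli lemma, an entropy lower bound that holds for $\hat L_N$ with overwhelming probability holds for $L_n$ almost surely, for all large $n$. Our bounds are continuous in $t'$, so we can then let $t'$ decrease to $t$.

\section{Minimum output entropies for a fixed number of copies}\label{sec:fixed}

We combine Theorem \ref{thm:dep} with strong convergence.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The upper bound follows from product inputs and Proposition \ref{prop:known}. For the lower bound, Lemma \ref{lem:reduce} allows us to work with $\hat L_N$ and rational $t$.

For a channel $\Psi$ and $f\geq0$, the support function of the set of outputs of $\Psi$ at $f$ is $\|\Psi^*(f)\|$. It is $1$-Lipschitz in $f$. Apply Corollary \ref{cor:transfer} to $(\hat L_N^{\otimes r}\otimes K)^*(f)$, for $f$ in a finite net of $\{0\leq f\leq1\}$. Output sets are convex, so with overwhelming probability every output of $\hat L_N^{\otimes r}\otimes K$ lies within any prescribed distance of an output of $L_\infty^{\otimes r}\otimes K$.

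By Lemma \ref{lem:angle} and $r$ applications of Theorem \ref{thm:dep},
\[
H_p^{\min}(L_\infty^{\otimes r}\otimes K)\geq r\,h_{p,k,t}+H_p^{\min}(K).
\]
The output dimension is fixed, so $H_p$ is uniformly continuous, and the theorem follows.
\end{proof}

\begin{remark}
For $p<1$ we obtain an asymptotic statement. A unit vector $\psi$ in the range of $v^{\otimes r}$ satisfies $\|Q^{\otimes r}\psi\|_2^2\geq(1-t)^r$, and $Q^{\otimes r}\psi$ is maximally entangled. Pairing these two vectors gives $\Tr(\psi\psi^*)^{1/2}\geq(k(1-t))^{r/2}$. Use Jensen's inequality for $p\geq1/2$, monotonicity in $p$ for $p\leq1/2$, and the proof above. This gives, almost surely,
\[
\liminf_{n\to\infty}\frac1rH_p^{\min}(L_n^{\otimes r})\geq\log k+\max\Big\{1,\frac p{1-p}\Big\}\log(1-t),\qquad0\leq p<1.
\]
So for fixed $r$ and $t$, \eqref{eq:FN} holds in this range with $\alpha_p=1-O(1/\log k)$.
\end{remark}

\section{Additivity rates of random quantum channels}\label{sec:rates}

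In this section we evaluate the bounds of Section \ref{sec:chains} in the free model. We let $k\to\infty$ along a sequence, with rational parameters $t=t_k$ converging to some $t_*\in[0,1]$.

For a quantity $f(\rho)$, the notation $f(\rho)\preceq\beta^r$ has the following meaning. For every $\varepsilon>0$ and all large $k$, with overwhelming probability as $N\to\infty$, the inequality $f(\rho)\leq((1+\varepsilon)\beta)^r$ holds simultaneously for all $r$ and all outputs $\rho$ of products of $r$ copies of $\hat L_N$ or its conjugate. In the proofs we choose the length $M$ of the chain first, then $k$, and finally we use Corollary \ref{cor:transfer}. None of these choices depends on $r$.

\subsection{The regime of small \texorpdfstring{$t$}{t}}
\begin{proposition}\label{prop:small}
If $t_*=0$, then for every sequence $c=c_k\geq0$,
\[
\sum_Sc^{\,r-|S|}\|z_S\|_2^2\preceq(c^2+t^2)^{r/2},\qquad\|\rho\|\preceq(k^{-2}+t)^{r/2}.
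\]
\end{proposition}
\begin{proof}
Write $v=\Lambda W+R$, with $W=\Lambda^*v$ and $R=Q^\perp v$. By Lemma \ref{lem:angle}, $RR^*=tQ^\perp$. Since $\Lambda^*f\Lambda=\tr f$ for $f\in\mathcal M_k(\C)$, the operators $B_a=v^*\sigma_av$ and $C_a=R^*\sigma_a\Lambda W$ satisfy
\[
B_a=C_a+C_a^*+R^*\sigma_aR,\qquad C_a^*C_b=\frac tk\,\delta_{ab}W^*W.
\]
For Hermitian operators $X_a$, we thus have $\sum B_a\otimes X_a=A+A^*+D$, where $A=\sum C_a\otimes X_a$ and $D=\sum R^*\sigma_aR\otimes X_a$. The copies of these operators in the chain satisfy, for $i\neq j$,
\begin{gather*}
\|A_j\|^2\leq\frac tk\Big\|\sum X_a^2\Big\|,\qquad\|D_j\|\leq t\Big\|\sum\sigma_a\otimes X_a\Big\|,\\
\|A_i^*A_j\|\leq\frac tk\Big\|\sum X_a\otimes X_a\Big\|.
\end{gather*}

For $X_a=\sigma_a$, this gives
\begin{equation}\label{eq:est1}
\|A_j\|\leq\sqrt t,\qquad\|D_j\|\leq2t,\qquad\|A_i^*A_j\|\leq2t/k.
\end{equation}
In particular, $\|\sum B_a\otimes\sigma_a\|\leq4\sqrt t$.

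Next take $X_a=B_a$. The triangle inequality for columns gives
\[
\Big\|\sum B_a^2\Big\|^{1/2}\leq\Big\|\sum C_a^*C_a\Big\|^{1/2}+\Big\|\sum C_aC_a^*\Big\|^{1/2}+t\sqrt k\leq\sqrt{tk}+\sqrt{t/k}+t\sqrt k.
\]
Consequently,
\begin{equation}\label{eq:est2}
\|A_j\|\leq t\,(1+1/k+\sqrt t),\qquad\|D_j\|\leq4t^{3/2},\qquad\|A_i^*A_j\|\leq10t^2/k.
\end{equation}
The last bound uses $\|\sum B_a\otimes B_a\|\leq10t$, which follows from the first two.

Divide $1/k+\sum B_a\otimes\sigma_a$ by $(k^{-2}+t)^{1/2}$, and divide $c+\sum B_a\otimes B_a$ by $(c^2+t^2)^{1/2}$. By \eqref{eq:est1} and \eqref{eq:est2}, both normalized operators satisfy the hypotheses of Lemma \ref{lem:chain} asymptotically, with $\Theta=1$, $\Phi_{ij}=0$ and $C=0$. For both, $\limsup_k\beta_M\leq(M+1)^{2/M}$, and this tends to $1$ as $M\to\infty$. Proposition \ref{prop:star} completes the proof.
\end{proof}

\subsection{The regime of constant \texorpdfstring{$t$}{t}}
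\begin{proposition}\label{prop:const}
If $t_*>0$, then $\|z_{[r]}\|_2^2\preceq t^r$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:angle}, $P_\infty=t+A+A^*+D$, where $A=QP_\infty Q^\perp$ and $D=Q(P_\infty-t)Q$. The same lemma gives $A^*A=t(1-t)Q^\perp$. Since $A=QA$ and $D=QDQ$, we can write
\[
A=\frac1{\sqrt k}\sum_{x,y}e_{xy}\otimes\ell_xb_y,\qquad D=\frac1k\sum_{x,y}e_{xy}\otimes\ell_xD_0\ell_y^*,
\]
with $\|D_0\|\leq1$ and $b_y^*b_{y'}=t(1-t)(\delta_{yy'}-\ell_y\ell_{y'}^*/k)$. Partial transposition turns $\sum e_{xy}\otimes e_{xy}$ into the flip, so $\|D^\Gamma\|\leq1/k$ and $\|Q^\Gamma\|\leq1/k$. Also,
\[
(A^\Gamma)^*A^\Gamma=I\otimes\frac1k\sum_yb_y^*b_y\leq t(1-t).
\]
In particular $\|P_\infty^\Gamma\|\leq3$, so the chain \eqref{eq:alt} for $P_\infty$ has norm at most $3^M$.

Let $A_j,D_j$ be the copies of $A,D$ when $j$ is odd, and of $A^\Gamma,D^\Gamma$ when $j$ is even. We check the relations \eqref{eq:rel} up to errors $O(1/k)$.

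If $i\neq j$ have the same parity, then $A_i^*A_j$ is $t(1-t)k^{-1}F_{ij}$ times a copy of $Q^\perp$ or of $(Q^\perp)^\Gamma$. Its norm is at most $2/k$. If $i$ is odd and $j$ is even, then
\[
A_i^*A_j=\frac1k\sum_{x,y,y'}e_{yx}\otimes e_{y'x}\otimes b_y^*b_{y'}=t(1-t)\Big(\Phi_{ij}-\frac1{k^2}\sum_{x,y,y'}e_{yx}\otimes e_{y'x}\otimes\ell_y\ell_{y'}^*\Big).
\]
The last sum is the product of the column $\sum e_y\otimes e_{y'}\otimes\ell_y\ell_{y'}^*$ and the row $\sum e_x^*\otimes e_x^*$. Both have norm at most $\sqrt k$, so $A_i^*A_j=t(1-t)\Phi_{ij}+O(1/k)$. The remaining case follows by taking adjoints.

For even $i$, we have $D_i=O(1/k)$. For odd $i$, we have $D_i=D_iQ_i$. If $j\neq i$ is also odd, then $\|Q_iQ_j\|=\|\Lambda_i^*\Lambda_j\|=1/k$, so $D_iA_j$ and $D_iD_j$ are $O(1/k)$. If $j$ is even, then
\[
Q_iA_j=k^{-3/2}\sum_{x,x',y}e_{x'x}\otimes e_{yx}\otimes\ell_{x'}b_y=Q_iA_j\Phi_{ij}.
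\]

Together with \eqref{eq:Theta}, these estimates show that Lemma \ref{lem:chain} applies asymptotically to the factors of $\mathcal Y$ divided by $\sqrt t$, with $c=\sqrt t$ and $C=t_*^{-1/2}$. Hence
\[
\limsup_{k\to\infty}\ t^{-M/2}\big(\|\Theta\mathcal Y\Theta\|+2Mk^{-1/4}\|\mathcal Y\|\big)\leq(1+t_*^{-1/2})(M+1)^2.
\]
The $M$-th root of the right-hand side tends to $1$, and Proposition \ref{prop:alt} completes the proof.
\end{proof}

\subsection{Regularized entropies and additivity rates}
\begin{proof}[Proof of Theorem \ref{thm:B}]
The upper bound is Proposition \ref{prop:known} ii). The last assertion follows from $H_p^{\reg}(L\otimes\bar L)\leq2H_p^{\reg}(L)$. For the lower bound, we prove that
\begin{equation}\label{eq:goal}
\|\rho\|_p\preceq\|\gamma_{k,t}\|_p^{r/2}
\end{equation}
along every sequence as above. By compactness of $[0,1]$, this gives an error $\varepsilon_k\to0$ that is uniform over rational $t$. Lemma \ref{lem:reduce} then extends the bound to all $t$.

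If $t_*>0$, Proposition \ref{prop:const} gives
\[
\|\rho\|_p^2\leq\|\rho\|_2^2=\sum_Sk^{|S|-r}\|z_S\|_2^2\preceq(t+1/k)^r.
\]
Since $\|\gamma_{k,t}\|_p\geq t$ and $1/k=o(t)$, \eqref{eq:goal} follows.

If $t_*=0$ and $p=\infty$, then \eqref{eq:goal} is the second bound of Proposition \ref{prop:small}, because $\|\gamma_{k,t}\|_\infty\sim t+k^{-2}$.

If $t_*=0$ and $p<\infty$, we use the first bound of Proposition \ref{prop:small} twice. With $c=0$, it gives $\|z_S\|_2^2\preceq t^{|S|}$. By Lemma \ref{lem:p}, up to a factor $(1+o(1))^r$, the quantity $\|\rho\|_p^p$ is then at most
\[
t^{(p/2-1)r}\sum_Sc^{\,r-|S|}\|z_S\|_2^2,\qquad c=k^{1-p}t^{1-p/2}.
\]
With this value of $c$, the proposition gives $\|\rho\|_p^p\preceq(k^{2-2p}+t^p)^{r/2}$. Finally,
\[
\|\gamma_{k,t}\|_p^p\geq t^p+(k^2-1)(1-t)^pk^{-2p}\sim t^p+k^{2-2p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
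R\'enyi entropies are non-increasing in $p$. By Theorem \ref{thm:B} and Proposition \ref{prop:known} i), for large $k$,
\[
\liminf_{n\to\infty}\alpha_p(L_n)\geq\frac{\frac12H_{\max(p,2)}(\gamma_{k,t})-\varepsilon_k}{h_{p,k,t}}.
\]
Let $p>1$ and $p'=p/(p-1)$. For constant $t$, both $h_{p,k,t}$ and $H_p(\gamma_{k,t})$ tend to $p'\log(1/t)$. For $t\asymp k^{-\tau}$, we have $\|x_{k,t}\|_p\asymp t+k^{-1/p'}$ and $\|\gamma_{k,t}\|_p\asymp t+k^{-2/p'}$, so that
\[
h_{p,k,t}\sim\min\{1,\tau p'\}\log k,\qquad\tfrac12H_p(\gamma_{k,t})\sim\min\{1,\tau p'/2\}\log k.
\]
For $p\leq1$ we use $h_{p,k,t}\leq\log k$. Substituting gives the stated values.
\end{proof}

\subsection{Comparison with other additive bounds}
The bounds of Montanaro \cite{Mon} and of Fukuda and Nechita \cite{FN} are additive and take the same value on $L$ and $\bar L$. The spectral bound of Fukuda and Gour \cite{FG} for unital channels likewise applies to mixed products of $L$ and $\bar L$. No bound of this kind can exceed $\frac12H_p^{\reg}(L\otimes\bar L)$. For $p\geq2$, Theorem \ref{thm:B} reaches this value up to $\varepsilon_k$, for every $t$. For $p\leq2$ and $\tau\geq1$, the rate $1$ in Corollary \ref{cor:rates} is optimal as well.

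We do not know whether the limits in $n$ and $r$ can be exchanged in Theorem \ref{thm:A}. In particular, for $p=1$ and constant $t$, our lower bound on $\alpha_1(L_n)$ still tends to zero with $k$. In view of \cite{BCN}, a positive answer would imply that $H_1^{\reg}$ is not additive in finite dimensions. For the status of the corresponding question on the classical capacity, see \cite{CY,Wang}.

\section{Classical capacity of random quantum channels}\label{sec:cap}

It remains to translate the entropy bounds into capacity bounds.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Every channel with output space $\C^k$ satisfies
\[
\chi(L)\leq\frac1r\chi(L^{\otimes r})\leq\log k-\frac1rH_1^{\min}(L^{\otimes r}).
\]
For $L=L_n$, both ends converge to $\log k-h_{1,k,t}$, by Proposition \ref{prop:known} iii) and Theorem \ref{thm:A}. This proves the first statement.

Letting $r\to\infty$ in the same inequality gives $\mathcal C_{cl}(L)\leq\log k-H_2^{\reg}(L)$. Since $\|\gamma_{k,t}\|_2^2=t^2+(1-t^2)/k^2$, the second statement follows from Theorem \ref{thm:B} with $p=2$.
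\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL} Ball, K., Carlen, E.A. and Lieb, E.H.
{\it Sharp uniform convexity and smoothness inequalities for trace norms.}
Invent. Math. 115, 463--482 (1994).

\bibitem{BCa} Belinschi, S.T. and Capitaine, M.
{\it Strong convergence of tensor products of independent G.U.E. matrices.}
arXiv:2205.07695.

\bibitem{BCN} Belinschi, S.T., Collins, B. and Nechita, I.
{\it Almost one bit violation for the additivity of the minimum output entropy.}
Comm. Math. Phys. 341, 885--909 (2016).

\bibitem{Bha} Bhatia, R.
{\it Matrix Analysis.} Springer (1997).

\bibitem{BoC} Bordenave, C. and Collins, B.
{\it Norm of matrix-valued polynomials in random unitaries and permutations.}
arXiv:2304.05714.

\bibitem{Buc} Buchholz, A.
{\it Operator Khintchine inequality in non-commutative probability.}
Math. Ann. 319, 1--16 (2001).

\bibitem{CGH} Chen, C.-F., Garza-Vargas, J. and van Handel, R.
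{\it A new approach to strong convergence II. The classical ensembles.}
arXiv:2412.00593.

\bibitem{CFN12} Collins, B., Fukuda, M. and Nechita, I.
{\it Towards a state minimizing the output entropy of a tensor product of random quantum channels.}
J. Math. Phys. 53, 032203 (2012).

\bibitem{CFN15} Collins, B., Fukuda, M. and Nechita, I.
{\it On the convergence of output sets of quantum channels.}
arXiv:1311.7571.

\bibitem{CN1} Collins, B. and Nechita, I.
{\it Random quantum channels I: graphical calculus and the Bell state phenomenon.}
Comm. Math. Phys. 297, 345--370 (2010).

\bibitem{CN2} Collins, B. and Nechita, I.
{\it Random quantum channels II: entanglement of random subspaces, R\'enyi entropy estimates and additivity problems.}
Adv. Math. 226, 1181--1201 (2011).

\bibitem{CY} Collins, B. and Youn, S.-G.
{\it Additivity violation of the regularized minimum output entropy.}
Doc. Math. 27 (2022).

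\bibitem{FG} Fukuda, M. and Gour, G.
{\it Additive bounds of minimum output entropies for unital channels and an exact qubit formula.}
arXiv:1502.06411.

\bibitem{FN14} Fukuda, M. and Nechita, I.
{\it Asymptotically well-behaved input states do not violate additivity for conjugate pairs of random quantum channels.}
Comm. Math. Phys. 328, 995--1021 (2014).

\bibitem{FN} Fukuda, M. and Nechita, I.
{\it Additivity rates and PPT property for random quantum channels.}
arXiv:1411.6881.

\bibitem{GLR} Giovannetti, V., Lloyd, S. and Ruskai, M.B.
{\it Conditions for multiplicativity of maximal $\ell_p$-norms of channels for fixed integer $p$.}
J. Math. Phys. 46, 042105 (2005).

\bibitem{HT} Haagerup, U. and Thorbj{\o}rnsen, S.
{\it A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group.}
Ann. of Math. 162, 711--775 (2005).

\bibitem{Has} Hastings, M.B.
{\it Superadditivity of communication capacity using entangled inputs.}
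Nature Physics 5, 255 (2009).

\bibitem{HW} Hayden, P. and Winter, A.
{\it Counterexamples to the maximal $p$-norm multiplicativity conjecture for all $p>1$.}
Comm. Math. Phys. 284, 263--280 (2008).

\bibitem{Hei} Hein\"avaara, O.
{\it Tracial joint spectral measures.}
Invent. Math. 239 (2025); arXiv:2310.03227.

\bibitem{Jan} Janson, S.
{\it Gaussian Hilbert Spaces.} Cambridge Univ. Press (1997).

\bibitem{Mon} Montanaro, A.
{\it Weak multiplicativity for random quantum channels.}
Comm. Math. Phys. 319, 535--555 (2013).

\bibitem{NS} Nica, A. and Speicher, R.
{\it Lectures on the combinatorics of free probability.} Cambridge Univ. Press (2006).

\bibitem{Pis} Pisier, G.
{\it Random matrices and subexponential operator spaces.}
Israel J. Math. 203, 223--273 (2014).

\bibitem{Wang} Wang, J.
{\it Unbounded Holevo additivity gaps in finite dimensions.}
arXiv:2609.18222.

\end{thebibliography}
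\end{document}
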